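\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\K}{\F_{p^2}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}

\title{Congruence Classes in $\F_p^2$: A Short Proof via Unions of Similar Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a prime $p\equiv3\pmod4$ and a set $E\subset\Fp^2$, write $\cT_k(E)$ for
the congruence classes of ordered $k$-point configurations in $E$. Pham,
Quang-Ham, Senger, Tran, and Xue bounded $|\cT_3(E)|$ from below in terms of
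the distance energy, and obtained sharp or nearly sharp bounds for $k\geq4$.
We give a short, self-contained proof of these results in a slightly stronger
form. The triangles with a given first side length correspond to a union of
similar copies of $E$, and one lower bound for such unions replaces the moment
analysis of rigid motions. Larger configurations are treated by counting
collinear quadruples in $E\times E$. Both arguments use an incidence inequality
of Lewko, which we prove in full from B\'ezout's theorem for plane curves.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime with $p\equiv3\pmod4$. The distance between
$a,b\in\Fp^2$ is
\[
  d(a,b)=(a_1-b_1)^2+(a_2-b_2)^2,
\]
which is nonzero for $a\neq b$. Given $E\subset\Fp^2$, consider the ordered
$k$-tuples of distinct points of $E$, collinear or not, and let $\cT_k(E)$ be
the set of their classes under the group $\operatorname O(2,\Fp)\ltimes\Fp^2$.
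For $r\in\Fp^\times$, let $\nu(r)$ be the number of pairs $(a,b)\in E^2$ with
$d(a,b)=r$, and put
\[
  N=|E|,\qquad D=|\{r\in\Fp^\times:\nu(r)>0\}|,\qquad
  Q=\sum_{r\in\Fp^\times}\nu(r)^2 .
\]
The quantity $Q$ is the distance energy of $E$. Constants implied by $\ll$,
$\gg$, and $\asymp$ depend only on the parameters shown as subscripts, and
$t_+=\max\{t,0\}$.

For large sets, the usual aim is to obtain a positive proportion of all
classes; see Bennett, Iosevich, and Pakianathan \cite{BIP}, Bennett, Hart,
Iosevich, Pakianathan, and Rudnev \cite{BHIPR}, and Pham \cite{PhamFixed}. For
small sets, the model is Rudnev's lower bound of order $N^2$ for triangles in
the real plane \cite{Rudnev}, which rests on the incidence theorem of Guth and
Katz \cite{GK}.

Pham, Quang-Ham, Senger, Tran, and Xue \cite{PQSTX} studied small sets in
$\Fp^2$. Their main theorem is the energy bound \eqref{eq:conditional} below.
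They deduced that $|\cT_3(E)|\gg N^{11/6}$ for $3\leq N\leq p^{3/4}$, and they
also proved
\begin{align*}
  |\cT_4(E)|&\gg N^3/\log N &&(4\leq N\leq p^{3/4}),\\
  |\cT_k(E)|&\gg_k N^{k-1} &&(5\leq k\leq N\leq p^{3(k-2)/(3k-4)}).
\end{align*}
Their method is to estimate moments of $|E\cap g^{-1}(E)|$ over rigid motions
$g$. It draws on the incidence theorem of Stevens and de Zeeuw \cite{SdZ} and
on the isosceles triangle bound of Murphy, Petridis, Pham, Rudnev, and Stevens
\cite{MPPRS}.

Stronger incidence theorems are now available. Lewko \cite{Lewko} proved a
Szemer\'edi--Trotter theorem over arbitrary fields, and Miao and Xie \cite{MX}
did so independently over prime fields; see also \cite{TwoPage}. A footnote in
\cite{PQSTX} notes its effect on the isosceles triangle bound. Building on
Lewko's theorem, Pham, Shen, Tran, and Xue \cite{PSTX} proved a rich-point
estimate of Guth--Katz type in positive characteristic. Inserted into Rudnev's
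argument, that estimate gives $|\cT_3(E)|\gg N^2$ for $3\leq N\leq p$, but its
proof is long and uses substantial algebraic geometry. The purpose of this note
is to reach the results of \cite{PQSTX} from first principles in about two
pages. The improvements in the statements are by-products.

\subsection{Main results}

We begin with triangles. No restriction on the size or the energy of $E$ is
needed.

\begin{theorem}\label{thm:triangles}
If $E\subset\Fp^2$ and $N\geq3$, then
\[
  |\cT_3(E)|\gg ND
  \qquad\text{and}\qquad
  |\cT_3(E)|\gg\min\left\{\frac{N^{7/2}}{Q^{1/2}},\ \frac{pN^4}{Q}\right\}.
\]
\end{theorem}

This contains Theorems~1.1 and~1.3 of \cite{PQSTX}, which we restate together.

\begin{corollary}\label{cor:energy}
If $E\subset\Fp^2$ and $N\geq3$, then
\begin{equation}\label{eq:unconditional}
  |\cT_3(E)|\gg\min\left\{\frac{N^{7/2}}{Q^{1/2}},\
  \frac{pN^{11/2}}{Q^{3/2}}\right\}.
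\end{equation}
If in addition $Q\leq CpN^2$, where $C\geq1$, then
\begin{equation}\label{eq:conditional}
  |\cT_3(E)|\gg_C\max\left\{ND,\ \frac{N^{7/2}}{Q^{1/2}}\right\}.
\end{equation}
\end{corollary}

For four or more points there is a bound of the same shape.

\begin{theorem}\label{thm:k-points}
If $k\geq4$, $E\subset\Fp^2$, and $N\geq k$, then
\[
  |\cT_k(E)|\gg_k\min\left\{N^{k-1},\ \frac{p^{k-2}N^4}{Q}\right\}.
\]
\end{theorem}

Estimating $Q$ gives Corollary~1.2 and Theorem~1.4 of \cite{PQSTX}, in wider
ranges and with no logarithm when $k=4$.

\begin{corollary}\label{cor:cardinality}
Let $E\subset\Fp^2$. If $3\leq N\leq p^{6/7}$, then $|\cT_3(E)|\gg N^{11/6}$.
If $k\geq4$ and $k\leq N\leq p^{3(k-2)/(3k-5)}$, then
$|\cT_k(E)|\gg_k N^{k-1}$, and this order of magnitude is best possible.
\end{corollary}

\subsection{Main ideas of the proof}

\emph{One side length at a time.}
Identify the plane with the field $\K$. A triangle $(a,b,c)$ is described by
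$r=d(a,b)$ and the ratio $(c-a)/(b-a)$. For fixed $r$, the ratios that occur,
together with $0$ and $1$, form the set
\begin{equation}\label{eq:Br}
  B_r=\bigcup_{\substack{a,b\in E\\ d(a,b)=r}}\frac{E-a}{b-a}.
\end{equation}
This is the union of the images of $E$ under $\nu(r)$ different affine maps,
and any such union has $\gg\min\{p,(N\nu(r))^{1/2}\}$ elements. Summing over
$r$ proves Theorem~\ref{thm:triangles}. Each map sends all of $E$ into $B_r$,
so partial overlaps never arise. This is why we need no count of congruent
pairs of triangles, no moments, and no dyadic decomposition.

Triangles with a fixed side length, and unions of moved copies of a set, were
studied by Pham \cite{PhamFixed}. Bounding a union of affine images through
incidences goes back to Elekes \cite{Elekes}; for positive characteristic, see
Aksoy Yazici, Murphy, Rudnev, and Shkredov \cite{AMRS}. Our observation is that
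this kind of bound already implies the main theorem of \cite{PQSTX}. The union
bound can also be read off from \cite[Theorem~4]{SdZ}, the theorem used in
\cite{PQSTX}, so this simplification does not depend on the newer incidence
results.

\emph{Four or more points.}
Here we keep the starting point of \cite{PQSTX}: after Cauchy--Schwarz, one has
to count collinear tuples in $E\times E$ (compare Solymosi and Tardos \cite{ST}
over $\mathbb C$). With Lewko's inequality, a single count of collinear
quadruples serves for every $k\geq4$.

\emph{The incidence input.}
Lemma~\ref{lem:incidence} and its proof are due to Lewko \cite{Lewko}. We give
a condensed version of his argument, with the roles of points and lines
interchanged. It takes the place of both \cite{SdZ} and \cite{MPPRS}.

\section{Preliminaries}

\subsection{Types of tuples}

Since $-1$ is not a square in $\Fp$, we have $\K=\Fp(i)$ with $i^2=-1$. We
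regard $(a_1,a_2)$ as $a=a_1+ia_2$ and put $\bar a=a_1-ia_2$, so that
$d(a,b)=(a-b)(\bar a-\bar b)$. The columns of an orthogonal matrix are a unit
vector $u$ and one of $\pm iu$. Hence each isometry is $z\mapsto uz+v$ or
$z\mapsto u\bar z+v$ with $u\bar u=1$.

For $a\neq b$, put $\ell_{a,b}(z)=(z-a)/(b-a)$. Define the \emph{type} of a
tuple $(a,b,c_3,\dots,c_k)$ of distinct points to be
\[
  \bigl(d(a,b),\ \ell_{a,b}(c_3),\dots,\ell_{a,b}(c_k)\bigr).
\]
An isometry either preserves the type or conjugates it, so the tuples in one
class have at most two types. If $\tau_k$ is the number of types of $k$-tuples
from $E$, then
\begin{equation}\label{eq:types}
  |\cT_k(E)|\geq\tau_k/2.
\end{equation}

\subsection{An incidence inequality}

From now on, a \emph{line} is the graph in $\K\times\K$ of a map
$\ell(x)=\alpha x+\beta$ with $\alpha,\beta\in\K$, and we identify the line
with the map. We use B\'ezout's theorem \cite[Section~5.3]{Fulton} in the
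following form: if $\mathbb K$ is a field and $f,g\in\mathbb K[u,y]$ are
coprime and of degree at most $e$, then
$\dim_{\mathbb K}\mathbb K[u,y]/(f,g)\leq e^2$.

\begin{lemma}[Lewko]\label{lem:incidence}
Let $P\subset\K\times\K$ consist of $n$ points, and let $m_\ell=|\ell\cap P|$.
For every integer $s>2n/p$,
\[
  \sum_\ell(m_\ell-s)_+\leq\frac{4n^2}{s^2}+n,
\]
where the sum is over all lines.
\end{lemma}

\begin{proof}
\emph{Interpolation.} Put $e=\lfloor2n/s\rfloor<p$. The polynomials $F(u,v,x)$
of total degree at most $e$ in $(u,v)$ and degree less than $s$ in $x$ form a
space of dimension $s(e+1)(e+2)/2>n(e+1)$. Write
\[
  H(u,x,y)=F(u,y-ux,x).
\]
The identity $H(u,a,b)=0$ in $\K[u]$ imposes $e+1$ linear conditions on $F$, so
some $F\neq0$ satisfies it for all $(a,b)\in P$. As $\K[u]$ is a domain, we may
replace $F$ by the product of its distinct irreducible factors. The
substitution $v=y-ux$ is invertible, so $H$ is then squarefree too. Its degree
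in $(u,y)$ is at most $e$.

\emph{Vanishing.} Only lines with $m_\ell>s$ matter. For such a line
$\ell(x)=\alpha x+\beta$, expand
\[
  H(\alpha+t,x,\ell(x))=F(\alpha+t,\beta-tx,x)=\sum_{j\geq0}c_j(x)t^j,
  \qquad \deg c_j<s+j.
\]
Every $c_j$ vanishes at the $m_\ell$ distinct first coordinates of the points
of $\ell\cap P$. Thus $c_j=0$ for $j\leq m_\ell-s$, that is,
\begin{equation}\label{eq:contact}
  (u-\alpha)^{m_\ell-s+1}\ \text{ divides }\ H(u,x,\ell(x)).
\end{equation}

\emph{Counting.} Call $\ell$ exceptional if $H(u,x,\ell(x))=0$. Then
$y-\ell(x)$ divides $H$, so $F$ has the irreducible factor
$(u-\alpha)x+v-\beta$. Since $\deg_xF<s$, there are fewer than $s$ exceptional
lines. Each of them contains at least $m_\ell-s$ points of $P$ that lie on no
other exceptional line, so together they contribute at most $n$ to the sum.

Let $G$ be the product of the irreducible factors of $H$ that involve $u$. Each
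such factor $f$ has $0<\deg_uf<p$, so $f\nmid\partial_uf$. Hence $G$ and
$\partial_uG$ are coprime, and by Gauss's lemma they remain coprime in
$\mathbb K[u,y]$, where $\mathbb K=\K(x)$. If $\ell$ is not exceptional, then
setting $y=\ell(x)$ turns $H/G$ into a nonzero element of $\mathbb K$. So
\eqref{eq:contact} holds for $G$ as well, and both $G$ and $\partial_uG$ lie in
the ideal
\[
  J_\ell=\bigl(y-\ell(x),\ (u-\alpha)^{m_\ell-s}\bigr)\subset\mathbb K[u,y].
\]
This ideal has codimension $m_\ell-s$. The ideals $J_\ell$ are pairwise
comaximal, because the $\ell(x)$ are distinct elements of $\mathbb K$. By the
Chinese remainder theorem and B\'ezout's theorem, the nonexceptional lines
contribute at most
\[
  \dim_{\mathbb K}\mathbb K[u,y]/(G,\partial_uG)\leq e^2\leq4n^2/s^2.\qedhere
\]
\end{proof}

\subsection{Distance energy}

The next lemma is needed only for Corollary~\ref{cor:cardinality}. Its proof is
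the perpendicular bisector argument of Pach and Sharir \cite{PS}.

\begin{lemma}\label{lem:energy}
If $1\leq N\leq p$, then $Q\ll N^{10/3}$.
\end{lemma}

\begin{proof}
Let $P=\{(a,\bar a):a\in E\}$ and fix $b\in E$. For $c\in E\setminus\{b\}$, the
equation $d(a,b)=d(a,c)$ says that $(a,\bar a)$ lies on the line
\[
  (c-b)y+(\bar c-\bar b)x=c\bar c-b\bar b.
\]
This line passes through $(b,\bar c)$, so different points $c$ give different
lines. By Lemma~\ref{lem:incidence} with $s=\lceil3N^{1/3}\rceil$, these lines
have at most $sN+4N^2/s^2+N\ll N^{4/3}$ incidences with $P$. Now sum over $b$
and add the $N^2$ triples with $b=c$. By Cauchy--Schwarz,
\[
  Q=\sum_{r\neq0}\Bigl(\sum_{a\in E}|\{b\in E:d(a,b)=r\}|\Bigr)^2
  \leq N\,|\{(a,b,c)\in E^3:d(a,b)=d(a,c)\}|\ll N^{10/3}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

\subsection{Unions of similar copies}

\begin{lemma}\label{lem:union}
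Let $N\geq3$, let $\cL$ be a nonempty set of invertible maps
$z\mapsto\alpha z+\beta$ of $\K$, and let $B=\bigcup_{\ell\in\cL}\ell(E)$. Then
\[
  |B|\geq\tfrac18\min\bigl\{p,\ (N|\cL|)^{1/2}\bigr\}.
\]
\end{lemma}

\begin{proof}
We may assume that $|B|<p/4$. Then Lemma~\ref{lem:incidence} applies to
$P=E\times B$ with $s=\lceil N/2\rceil\leq2N/3$. Every $\ell\in\cL$ has
$m_\ell=N$, and $N\leq|B|$, so
\[
  \tfrac13N|\cL|\leq16|B|^2+N|B|\leq17|B|^2.\qedhere
\]
\end{proof}

\subsection{Triangles}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Let $r$ range over the $D$ nonzero distances of $E$, and define $B_r$ by
\eqref{eq:Br}. The types of triples from $E$ are exactly the pairs $(r,z)$ with
$z\in B_r\setminus\{0,1\}$. Since $|B_r|\geq N\geq3$, inequality
\eqref{eq:types} gives
\[
  |\cT_3(E)|\geq\frac16\sum_r|B_r|\geq\frac{ND}6.
\]

Put $\theta=2Q/(N(N-1))$. The distances with $\nu(r)>\theta$ account for at
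most $Q/\theta=N(N-1)/2$ ordered pairs, so the others account for at least
$N(N-1)/2$. The $\nu(r)$ maps $\ell_{a,b}$ that define $B_r$ are distinct,
because $a$ and $b$ are the preimages of $0$ and $1$. For $\nu(r)\leq\theta$,
Lemma~\ref{lem:union} therefore gives
\[
  |B_r|\gg\min\bigl\{p,\ (N\nu(r))^{1/2}\bigr\}
  \geq\nu(r)\min\bigl\{p/\theta,\ (N/\theta)^{1/2}\bigr\}.
\]
Summing over these $r$ and using $\theta\asymp Q/N^2$, we obtain
\[
  |\cT_3(E)|\gg N^2\min\left\{\frac{pN^2}{Q},\ \frac{N^{3/2}}{Q^{1/2}}\right\}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
If $Q\geq N^3$, then $pN^4/Q\geq pN^{11/2}/Q^{3/2}$. If $Q<N^3$, then
Cauchy--Schwarz gives $ND\gg N^5/Q\geq N^{7/2}/Q^{1/2}$. In both cases
Theorem~\ref{thm:triangles} implies \eqref{eq:unconditional}. The second term
in \eqref{eq:unconditional} equals the first multiplied by $pN^2/Q$. When this
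factor is at least $1/C$, we get $|\cT_3(E)|\gg_CN^{7/2}/Q^{1/2}$, and the
bound $|\cT_3(E)|\gg ND$ completes \eqref{eq:conditional}.
\end{proof}

\subsection{Larger configurations}

\begin{proof}[Proof of Theorem~\ref{thm:k-points}]
Let $W$ count the ordered pairs of tuples $(a_1,\dots,a_k)$ and
$(b_1,\dots,b_k)$, each consisting of distinct points of $E$, that have the
same type. There are $\gg_kN^k$ such tuples, so \eqref{eq:types} and
Cauchy--Schwarz give $|\cT_k(E)|\gg_kN^{2k}/W$.

For a pair counted by $W$, we have $d(a_1,a_2)=d(b_1,b_2)$, and the $k$ points
$(a_j,b_j)$ of $P=E\times E$ lie on the line
$\ell=\ell_{b_1,b_2}^{-1}\circ\ell_{a_1,a_2}$. There are $Q$ choices for the
first two points, and they determine $\ell$. Put
$s_0=\lfloor2N^2/p\rfloor+1$. Since $m_\ell=|\ell\cap P|\leq N$,
\[
  W\leq Q(4s_0)^{k-2}+N^{k-4}\sum_{m_\ell\geq4s_0}m_\ell^4.
\]
If $m\geq4s_0$, then $[m/4,m/2]$ contains at least $m/8$ integers $s$, and each
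of them satisfies $s\geq s_0$ and $s^2(m-s)\geq m^3/32$. Hence, by
Lemma~\ref{lem:incidence},
\[
  \sum_{m_\ell\geq4s_0}m_\ell^4
  \ll\sum_{s_0\leq s\leq N}s^2\sum_\ell(m_\ell-s)_+
  \leq\sum_{s=1}^N(4N^4+s^2N^2)\leq5N^5.
\]
As $Q\leq N^4$, it follows that $W\ll_kQ(N^2/p)^{k-2}+N^{k+1}$, which proves
the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cardinality}]
In both ranges $N\leq p$, so $Q\ll N^{10/3}$ by Lemma~\ref{lem:energy}.
Theorems~\ref{thm:triangles} and~\ref{thm:k-points} then give
\[
  |\cT_3(E)|\gg\min\{N^{11/6},\,pN^{2/3}\},\qquad
  |\cT_k(E)|\gg_k\min\{N^{k-1},\,p^{k-2}N^{2/3}\}\quad(k\geq4).
\]
Each minimum equals its first term in the stated range. Sharpness is shown in
the next subsection.
\end{proof}

\subsection{Sharpness}

As in \cite{PQSTX}, take $E=\{1,\dots,N\}\subset\Fp\subset\K$ with $N\leq p$.
The class of a $k$-tuple is determined by the $k-1$ differences from its first
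entry, so $|\cT_k(E)|\leq(2N)^{k-1}$. This matches
Corollary~\ref{cor:cardinality} for every $k\geq4$.

The same set shows, by a standard construction of Elekes, that the square root
in Lemma~\ref{lem:union} cannot be improved. If $L$ is a positive integer with
$2NL<p$, then the $NL^2$ maps $z\mapsto\alpha z+\beta$ with $1\leq\alpha\leq L$
and $1\leq\beta\leq NL$ all send $E$ into $\{1,\dots,2NL\}$.

\section{Open questions}

Lemma~\ref{lem:union} ignores the fact that the copies of $E$ making up $B_r$
are congruent to one another, and the last example shows that a better union
bound would have to use some such extra information. We do not know the answers
to the following questions.

\begin{question}
Is there a proof of comparable length that $|\cT_3(E)|\gg N^2$ for
$3\leq N\leq p$, avoiding the three-dimensional theorem of \cite{PSTX}?
\end{question}

\begin{question}
Can Theorem~\ref{thm:k-points} also be proved one side length at a time,
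without counting pairs of tuples?
\end{question}

\begin{thebibliography}{99}

\bibitem{AMRS}
E. Aksoy Yazici, B. Murphy, M. Rudnev, and I. Shkredov,
\emph{Growth estimates in positive characteristic via collisions},
Int. Math. Res. Not. IMRN (2017), no.~23, 7148--7189.

\bibitem{BHIPR}
M. Bennett, D. Hart, A. Iosevich, J. Pakianathan, and M. Rudnev,
\emph{Group actions and geometric combinatorics in $\F_q^d$},
Forum Math. \textbf{29} (2017), 91--110.

\bibitem{BIP}
M. Bennett, A. Iosevich, and J. Pakianathan,
\emph{Three-point configurations determined by subsets of $\F_q^2$ via the
Elekes--Sharir paradigm}, Combinatorica \textbf{34} (2014), 689--706.

\bibitem{Elekes}
G. Elekes, \emph{On the number of sums and products},
Acta Arith. \textbf{81} (1997), 365--367.

\bibitem{Fulton}
W. Fulton, \emph{Algebraic Curves}, W. A. Benjamin, New York, 1969.

\bibitem{GK}
L. Guth and N. H. Katz,
\emph{On the Erd\H{o}s distinct distances problem in the plane},
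Ann. of Math. \textbf{181} (2015), 155--190.

\bibitem{Lewko}
M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields},
arXiv:2609.27023 (2026).

\bibitem{MX}
C. Miao and R. Xie,
\emph{The Szemer\'edi--Trotter estimate in finite field with its applications},
arXiv:2609.35190 (2026).

\bibitem{MPPRS}
B. Murphy, G. Petridis, T. Pham, M. Rudnev, and S. Stevens,
\emph{On the pinned distances problem in positive characteristic},
J. Lond. Math. Soc. \textbf{105} (2022), 469--499.

\bibitem{PS}
J. Pach and M. Sharir,
\emph{Repeated angles in the plane and related problems},
J. Combin. Theory Ser. A \textbf{59} (1992), 12--22.

\bibitem{PhamFixed}
T. Pham, \emph{Triangles with one fixed side-length, a Furstenberg type
problem, and incidences in finite vector spaces}, arXiv:2304.10897 (2023).

\bibitem{PQSTX}
T. Pham, L. Quang-Ham, S. Senger, D. T. Tran, and B. Xue,
\emph{Congruence classes in $\F_p^2$: sharp results via an energy approach},
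arXiv:2609.29784 (2026).

\bibitem{PSTX}
T. Pham, C.-Y. Shen, D. T. Tran, and B. Xue,
\emph{Distance conjectures via incidence theorems}, arXiv:2610.01795 (2026);
also circulated as \emph{Quadratic distances in even dimensions over prime
fields}.

\bibitem{Rudnev}
M. Rudnev, \emph{On the number of classes of triangles determined by $N$ points
in $\mathbb R^2$}, arXiv:1205.4865 (2012).

\bibitem{ST}
J. Solymosi and G. Tardos, \emph{On the number of $k$-rich transformations},
Proc. 23rd Annual Symposium on Computational Geometry (2007), 227--231.

\bibitem{SdZ}
S. Stevens and F. de Zeeuw,
\emph{An improved point-line incidence bound over arbitrary fields},
Bull. Lond. Math. Soc. \textbf{49} (2017), 842--858.

\bibitem{TwoPage}
\emph{A two-page proof of the Szemer\'edi--Trotter theorem in $\F^2$},
arXiv:2612.38644 (2026).

\end{thebibliography}

\end{document}
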